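\documentclass[11pt,oneside]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\scr}{\mathscr}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ec}{ec}

\begin{document}
\title{Highly Edge-Connected Fair Detachments of Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bahmanian determined when one vertex of an edge-colored hypergraph can be split, with degrees and multiplicities shared fairly, so that every color class stays connected. We solve the corresponding problem for every level of edge-connectivity, with all vertices split at once. We show that a single fair detachment gives each color class the fewest components and the largest edge-connectivity that it has in any detachment, and we determine both numbers. The case of one color extends Nash-Williams' theorem on $\lambda$-edge-connected detachments from graphs to hypergraphs. As an application, every part in Baranyai's theorem that has enough edges to be connected can be given edge-connectivity equal to its minimum degree.
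\end{abstract}
\maketitle

\section{Introduction and Statement of Main Result}

Hypergraphs in this paper are finite, their edges are non-empty multisets of vertices, and parallel edges are permitted. Let $\cH=(V,E)$ be a hypergraph and let $g:V\to\mathbb N$. A {\it $g$-detachment} of $\cH$ is formed as follows.
\begin{enumerate}[label=(\roman*)]
\item Each $v\in V$ is replaced by $g(v)$ new vertices, its {\it subvertices}.
\item Each occurrence of $v$ in an edge is replaced by one of the subvertices of $v$.
\end{enumerate}
Edges keep their colors, if they have any. When $g(\alpha)=n$ and $g=1$ elsewhere, one speaks of an {\it $(\alpha,n)$-detachment}.

One branch of the subject asks how well connected a detachment can be. Nash-Williams \cite{NW85} characterized, for each $\lambda\geq1$, the graphs that have a $\lambda$-edge-connected $g$-detachment, and Jackson and Jord\'an \cite{JJ} characterized those that have a non-separable one. These results involve neither colors nor conditions on multiplicities.

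Another branch, going back to Hilton (see \cite{Hil}), asks for {\it fair} detachments, in which degrees and multiplicities are divided evenly, both overall and in each color. Here the edge-connectivity of color classes has been studied for special graphs \cite{NW87,RW}, notably by Johnson \cite{Joh} for complete graphs and by Hilton and Johnson \cite{HJ} for complete equipartite graphs. Bahmanian and Rodger \cite{BR} found fair $g$-detachments of graphs that preserve the number of components of a color class if its degree at each $v$ is an even multiple of $g(v)$. Fair $g$-detachments of hypergraphs, with no control of connectivity, were constructed in \cite{B12}.

The work closest to ours is that of Bahmanian \cite[Theorem 1.1]{BI}. He showed that if no edge contains $\alpha$ more than $n$ times, then some fair $(\alpha,n)$-detachment preserves the number of components of every color class for which this is possible at all. The sequel \cite{BII} uses that theorem to minimize numbers of components in embeddings of factorizations. We go from one vertex to all vertices, and from connectedness to arbitrary edge-connectivity. We also find the exact number of components in every color, and we put no restriction on the edges.

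Some notation is required; the rest is in Section \ref{notation}. We write $x\approx y$ for $\lfloor y\rfloor\le x\le\lceil y\rceil$, and $m_X(v)$ for the number of occurrences of $v$ in a multiset $X$. A {\it lift} of a multiset $X$ on $V$ is a multiset $U$ obtained from it as in (ii). The lift is {\it level} if $m_U(x)\approx m_X(v)/g(v)$ for each $v$ and each subvertex $x$ of $v$. So $X$ has
\[
N(X):=\prod_{v\in V}\binom{g(v)}{m_X(v)\bmod g(v)}
\]
level lifts. If $m_X(v)\le g(v)$ for all $v$, they are just the lifts with no repeated vertex.

For a hypergraph $\cG$ on $V$, let $c(\cG)$ be its number of components. For $R\subseteq V$, let $c_R(\cG)$ be the number of components that remain when $R$ is deleted from the vertex--edge incidence graph of $\cG$. Put
\[
\sigma_g(\cG):=\max_{R\subseteq V}\Big(c_R(\cG)+\sum_{v\in R}\big(g(v)-\deg_\cG(v)\big)\Big).
\]
The {\it $g$-reduction} of $\cG$ is obtained by lowering $m_e(v)$ to $\min\{m_e(v),g(v)\}$ for all edges $e$ and vertices $v$, and then discarding the edges of size one. For an integer $\lambda\geq2$, we call $\cG$ {\it $(g,\lambda)$-feasible} if the following hold.
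\begin{enumerate}[label=(E\arabic*)]
\item $\cG$ is $\lambda$-edge-connected.
\item $\deg_\cG(v)\geq\lambda g(v)$ for each $v\in V$.
\item $\sigma_g(\cG-S)=1$ for each set $S$ of fewer than $\lambda$ edges.
\item There is no set $S$ of edges such that $p:=\lambda-|S|$ is positive and odd, and either
\begin{enumerate}[label=(\alph*)]
\item $\cG-S$ is the union of two edge-disjoint sub-hypergraphs with exactly one common vertex $v$, where $g(v)=2$ and $v$ has degree $p$ in each of them; or
\item $V=\{u,v\}$, $g(u)=g(v)=2$, and $\cG-S$ consists of $2p$ copies of the edge $\{u,v\}$.
\end{enumerate}
\end{enumerate}

We prove the following, where $\cH(j)$ denotes color class $j$ of $\cH$.

\begin{theorem}\label{main}
Let $\cH=(V,E)$ be a $k$-edge-colored hypergraph, and let $g:V\to\mathbb N$ with $\sum_{v\in V}g(v)\geq2$. Then $\cH$ has a $g$-detachment $\cF$, all of whose edges are level, with the following properties.
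\begin{enumerate}
\item[\textup{(F1)}] For each $v\in V$ and each subvertex $x$ of $v$,
\[\deg_\cF(x)\approx\deg_\cH(v)/g(v);\]
\item[\textup{(F2)}] For each $v\in V$, each subvertex $x$ of $v$, and each $j\in[k]$,
\[\deg_{\cF(j)}(x)\approx\deg_{\cH(j)}(v)/g(v);\]
\item[\textup{(F3)}] For each multiset $X$ on $V$ and each level lift $U$ of $X$,
\[\mult_\cF(U)\approx\mult_\cH(X)/N(X);\]
\item[\textup{(F4)}] For each such $X$ and $U$, and each $j\in[k]$,
\[\mult_{\cF(j)}(U)\approx\mult_{\cH(j)}(X)/N(X);\]
\item[\textup{(C1)}] For each $j\in[k]$,
\[c(\cF(j))=\sigma_g(\cH(j));\]
\item[\textup{(C2)}] For each $j\in[k]$ and each $\lambda\geq2$, $\cF(j)$ is $\lambda$-edge-connected if and only if the $g$-reduction of $\cH(j)$ is $(g,\lambda)$-feasible.
\end{enumerate}
Moreover, no $g$-detachment of $\cH(j)$, fair or not, has fewer components or larger edge-connectivity than $\cF(j)$.
\end{theorem}

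Bahmanian's theorem follows from (F1)--(F4) and (C1) in the case where only one vertex is split; see the end of Section \ref{exchanges}.

To our knowledge, (C2) is new for hypergraphs even with one color and without fairness. For graphs, Nash-Williams \cite{NW85} needs only (E1), (E2), and the case $S=\varnothing$ of (E4). Hypergraphs need more. For example, take the edge $\{u_1,u_2,u_3,u_4\}$ and the four edges $\{\alpha,u_i\}$, and split $\alpha$ in two. Then (E1), (E2) and (E4) hold for $\lambda=2$, but removing the large edge disconnects every detachment. Condition (E3) detects this. A similar obstruction, involving the deletion of $\lambda-1$ edges, appears in the augmentation theorem of Bang-Jensen and Jackson \cite{BJ}.

The proof in \cite{BI} splits off one subvertex at a time while maintaining fairness and connectivity together. We first optimize each color class separately, and then make the result fair without losing any connectivity. After fixing notation in Section \ref{notation}, we develop tools for components in Section \ref{exchanges}, for edge-connectivity in Section \ref{atoms}, and for fairness in Section \ref{laminar}. Section \ref{baranyai} illustrates Theorem \ref{main} with a strengthening of Baranyai's theorem. The proof of Theorem \ref{main} is completed in Section \ref{proof}, and Section \ref{further} treats non-uniform and multipartite decompositions.

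\section{More Precise Notation}\label{notation}

We use $\mathbb N$ for the positive integers and $[k]$ for $\{1,\dots,k\}$. Let $\cG=(V,E)$ be a hypergraph. Parallel edges are regarded as distinct objects, and $\mult_\cG(X)$ counts the edges equal to the multiset $X$. The {\it size} of an edge $e$ is $\sum_v m_e(v)$, its {\it support} is the set of vertices occurring in it, and $\deg_\cG(v)=\sum_e m_e(v)$. For $R\subseteq V$, we write $g(R)$ and $\deg_\cG(R)$ for the sums over $R$. Color classes are spanning sub-hypergraphs, and so is $\cG-S$ for $S\subseteq E$.

The {\it incidence graph} $B(\cG)$ is the bipartite multigraph on $V\cup E$ with $m_e(v)$ links between $e$ and $v$. As in \cite{BI}, these links are called {\it hinges}. The components of $\cG$ correspond to those of $B(\cG)$. We identify the edges and hinges of a detachment with those of $\cG$. Two subvertices of $v$ are {\it siblings}, and $v$ is their {\it parent}. Moving a hinge from a subvertex to a sibling turns a $g$-detachment into another one.

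For $T\subseteq V$, let $\delta_\cG(T)$ be the set of edges meeting both $T$ and $V\sm T$, and let $d_\cG(T)=|\delta_\cG(T)|$. Subscripts are omitted when the hypergraph is clear. The {\it edge-connectivity} $\ec(\cG)$ is the minimum of $d(T)$ over $\varnothing\ne T\subsetneq V$, and is infinite if $|V|=1$. We say that $\cG$ is {\it $\lambda$-edge-connected} if $\ec(\cG)\geq\lambda$. A set {\it separates} two vertices if it contains exactly one of them. An {\it $a$--$b$ path} is a sequence $a=x_0,e_1,x_1,\dots,e_r,x_r=b$ of distinct vertices and edges with $x_{i-1},x_i\in e_i$.

We use two standard facts. The first is submodularity:
\[
d(T)+d(T')\geq d(T\cap T')+d(T\cup T').
\]
The second is Menger's theorem for hypergraphs: the largest number of edge-disjoint $a$--$b$ paths is the least value of $d(T)$ over sets $T$ separating $a$ and $b$.

A detachment is {\it level} if all its edges are level.

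\begin{lemma}\label{level}
Every $g$-detachment of $\cG$ can be made level without shrinking the support of any edge. For $\lambda\geq1$, $\cG$ has a $\lambda$-edge-connected $g$-detachment if and only if its $g$-reduction has one.
\end{lemma}
\begin{proof}
As long as $m_e(a)\geq m_e(b)+2$ for an edge $e$ and siblings $a,b$, move a hinge of $e$ from $a$ to $b$. This terminates and proves the first assertion, so for the second we need only consider level detachments. The supports of the level lifts of $e$ are the sets with exactly $\min\{m_e(v),g(v)\}$ subvertices of each $v$. These sets are unaffected by lowering $m_e(v)$ to that minimum, and an edge of size one lies in no $\delta(T)$.
\end{proof}

\section{Exchanges and Components}\label{exchanges}

Let $\cF$ be a $g$-detachment of $\cG=(V,E)$, let $a,b$ be siblings in different components of $\cF$, and let $h$ be a hinge at $a$. An {\it exchange on $h$} moves $h$ to $b$ and, unless $b$ is isolated, moves one of the old hinges at $b$ to $a$.

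\begin{lemma}\label{exch}
An exchange on $h$ does not increase the number of components. If it leaves this number unchanged, then each hinge moved is a bridge of $B(\cF)$, and the two sides of $h$ lie in different components after the exchange.
\end{lemma}
\begin{proof}
Let $K$ and $K'$ be the components of $B(\cF)$ containing $a$ and $b$, and let $h$ belong to the edge $e$. Each component of $K-h$ contains $a$ or $e$. If $b$ is isolated, it is simply attached to $e$, and the assertions follow. Otherwise a hinge $h'$ of some edge $f$ is moved from $b$, and each component of $K'-h'$ contains $b$ or $f$. The moved hinges join $e$ to $b$ and $f$ to $a$. If $K-h$ or $K'-h'$ is connected, then $K$ and $K'$ merge. If neither is, we obtain two components, one containing $a,f$ and the other containing $e,b$.
\end{proof}

The next lemma shows that $\sigma_g(\cG)$ is the least number of components of a $g$-detachment. This formula is a deficiency form of Nash-Williams' theorem on connected detachments \cite{NW85}, applied to $B(\cG)$. We give a proof because we shall need to know that exchanges suffice to reach the minimum.

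\begin{lemma}\label{comp}
Every $g$-detachment $\cF$ of $\cG$ satisfies $c(\cF)\geq\sigma_g(\cG)$. Equality holds if no sequence of exchanges starting from $\cF$ lowers the number of components.
\end{lemma}
\begin{proof}
For $R\subseteq V$, let $\widetilde R$ be the set of subvertices of members of $R$. Deleting the $\deg_\cG(R)$ hinges at $\widetilde R$ from $B(\cF)$ leaves $g(R)+c_{\widetilde R}(\cF)$ components. Also, $B(\cG)-R$ arises from $B(\cF)-\widetilde R$ by identifying siblings. Hence
\begin{equation}\label{lower}
c(\cF)\geq c_{\widetilde R}(\cF)+g(R)-\deg_\cG(R)\geq c_R(\cG)+g(R)-\deg_\cG(R),
\end{equation}
which is the first assertion.

Now suppose that no sequence of exchanges lowers $c(\cF)$. Call a detachment {\it reachable} if it results from $\cF$ by zero or more exchanges. Call $v\in V$ {\it scattered} in a detachment if its subvertices are not all in one component. Let $R$ be the set of vertices that are scattered in some reachable detachment. We show that both inequalities in \eqref{lower} are equalities.

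By Lemma \ref{exch}, only bridges are ever moved, so each cycle of $B(\cF)$ survives in all reachable detachments. When $v$ is scattered, an exchange is available on every hinge at a subvertex of $v$, so these hinges are then bridges. Thus every hinge at $\widetilde R$ is a bridge of $B(\cF)$. This gives the first equality.

Let $x,x'$ be siblings whose parent is not in $R$. They are joined by a path $Q$ in $B(\cF)$. Suppose that $Q$ passes through a subvertex of some $v\in R$. Follow a sequence of exchanges that makes $v$ scattered, and stop at the first detachment (possibly $\cF$) in which some subvertex on $Q$ has a scattered parent. No hinge of $Q$ has yet been moved. An exchange is now available on a hinge of $Q$. By Lemma \ref{exch}, this hinge is a bridge, and the exchange puts $x$ and $x'$ in different components. This contradicts the choice of $x,x'$. So $Q$ avoids $\widetilde R$, and identifying siblings merges no components of $B(\cF)-\widetilde R$. This gives the second equality.
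\end{proof}

The set $R$ in this proof contains only vertices with $g(v)\geq2$, so the maximum defining $\sigma_g$ may be restricted to such sets. For an $(\alpha,n)$-detachment, only $R=\varnothing$ and $R=\{\alpha\}$ remain. The $\alpha$-wings of \cite{BI} correspond to the components of $B(\cG)-\alpha$ adjacent to $\alpha$. Writing $\omega_\alpha(\cG)$ for their number, we have $c_{\{\alpha\}}(\cG)=c(\cG)-1+\omega_\alpha(\cG)$, and so
\[
\sigma_g(\cG)=c(\cG)+\max\{0,\;n-1-\deg_\cG(\alpha)+\omega_\alpha(\cG)\}.
\]
Thus our (C1) contains the connectivity condition of \cite[Theorem 1.1]{BI}.

\section{Atoms}\label{atoms}

Throughout this section, $\cF$ is a hypergraph whose edges are sets of at least two vertices, $\kappa:=\ec(\cF)$ is finite (possibly zero), and every vertex has degree greater than $\kappa$.

A non-empty proper subset $X$ of $V(\cF)$ is {\it tight} if $d(X)=\kappa$, and a minimal tight set is an {\it atom}. Every non-empty proper subset $P$ of an atom $X$ has $d(P)\geq\kappa+1$. By the degree assumption, every vertex of $X$ lies in an edge inside $X$.

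A non-empty proper subset $P$ of an atom $X$ is a {\it half} of $X$ if $d(P)=d(X\sm P)=\kappa+1$. For a half $P$, let
\begin{itemize}
\item $I(P)$ be the set of edges inside $X$ that meet both $P$ and $X\sm P$;
\item $S(P)$ be the set of edges in $\delta(X)$ that meet both $P$ and $X\sm P$;
\item $L(P)$ be the set of edges in $\delta(X)$ that miss $X\sm P$.
\end{itemize}
The {\it width} of $P$ is $w:=|I(P)|$. The set $\delta(P)$ is the disjoint union of $I(P),S(P),L(P)$, and similarly for $\delta(X\sm P)$. The set $\delta(X)$ is the disjoint union of $S(P),L(P),L(X\sm P)$. Comparing sizes gives
\begin{equation}\label{width}
|L(P)|=|L(X\sm P)|=w-1,\qquad |S(P)|=\kappa+2-2w.
\end{equation}

\begin{lemma}\label{halves}
Let $X$ be an atom.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $P,P'$ are halves of $X$ with $P\cap P'\ne\varnothing$ and $P\cup P'\ne X$, then $P\cap P'$ is a half.
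\item If $e$ is an edge inside $X$ and $a\in e$, then at most one half $P$ has $e\cap P=\{a\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (i), both $d(P\cap P')$ and $d(P\cup P')$ are at least $\kappa+1$, so by submodularity both equal $\kappa+1$. The same argument for $X\sm P$ and $X\sm P'$ gives $d(X\sm(P\cap P'))=\kappa+1$.

For (ii), the intersection of two such halves is another one by (i), so it suffices to consider $P\subseteq P'$. Then $L(P)\subseteq L(P')$ and $L(X\sm P')\subseteq L(X\sm P)$. By \eqref{width}, both inclusions are equalities, and $P,P'$ have the same width $w$. Let $M=P'\sm P$. Edges of $L(P)$ and $L(X\sm P')$ miss $M$, so $\delta(M)\cap\delta(X)\subseteq S(P)$. Every other edge of $\delta(M)$ lies in $I(P)\cup I(P')$. The edge $e$ lies in $I(P)\cap I(P')$ and misses $M$. Hence
\[
d(M)\le |S(P)|+2(w-1)=\kappa,
\]
and so $M=\varnothing$.
\end{proof}

We say that $T$ {\it splits} $X$ if both $X\cap T$ and $X\sm T$ are non-empty.

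\begin{lemma}\label{split}
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $T$ splits an atom, then $d(T)\geq\kappa+1$. In particular, distinct atoms are disjoint.
\item If $T$ splits two atoms $X,Y$, then $d(T)\geq\kappa+2$. If equality holds, then $X\cap T$ and $Y\cap T$ are halves of the same width, $S(X\cap T)=S(Y\cap T)$, and
\begin{equation}\label{cut}
\delta(T)=I(X\cap T)\cup I(Y\cap T)\cup S(X\cap T).
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
Let $T$ split the atom $X$. If $T\cup X=V(\cF)$, then the complement of $T$ is a non-empty proper subset of $X$, and (i) follows. Otherwise (i) follows from
\[
d(T)\geq d(T\cap X)+d(T\cup X)-\kappa.
\]
In (ii), $T\cup X$ splits $Y$, so the same inequality gives $d(T)\geq\kappa+2$, and equality forces $d(T\cap X)=\kappa+1$. Applying this also to $Y$ and to the complement of $T$, we see that $P=X\cap T$ and $Q=Y\cap T$ are halves. The sets $I(P)$, $I(Q)$ and $S(P)\cup S(Q)$ are disjoint subsets of $\delta(T)$. By \eqref{width},
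\[
\kappa+2\geq|I(P)|+|I(Q)|+|S(P)\cup S(Q)|\geq|I(P)|+|I(Q)|+\frac{|S(P)|+|S(Q)|}{2}=\kappa+2.
\]
Equality throughout gives \eqref{cut} and $S(P)=S(Q)$. The widths then agree by \eqref{width}.
\end{proof}

Let $X,Y$ be distinct atoms, and let $e,f$ be edges with $a\in e\subseteq X$ and $b\in f\subseteq Y$. The {\it switch} $(a,e,b,f)$ replaces $a$ by $b$ in $e$, and $b$ by $a$ in $f$. It preserves all degrees, and the edges remain sets. Switches of this kind are familiar from work on edge-connected realizations of degree sequences \cite{Edm,GL}. Our difficulty will be that $a$ and $b$ must be siblings, so we need to know exactly how a switch can fail.

A {\it blocker} of the switch is a set $T$ such that, in $\cF$,
\[
e\cap T=\{a\},\qquad f\sm T=\{b\},\qquad d(T)=\kappa+2.
\]
A blocker splits $X$ and $Y$, so Lemma \ref{split}(ii) applies to it. Its {\it width} is that of $X\cap T$.

\begin{lemma}\label{switch}
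Let $\cF'$ result from the switch $(a,e,b,f)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $T$ does not separate $a$ and $b$, then $d_{\cF'}(T)=d_\cF(T)$.
\item If $a\in T$ and $b\notin T$, then $d_{\cF'}(T)\geq\kappa+1$ unless $T$ is a blocker. For a blocker, $\delta_{\cF'}(T)=\delta_\cF(T)\sm\{e,f\}$ has size $\kappa$.
\item If every tight set of $\cF$ separates $a$ and $b$, then there is at most one blocker.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) is clear. For (ii), if $T$ does not split $X$, then $X\subseteq T$ and the switch adds $e$ to $\delta(T)$. If $T$ splits $X$, then the switch removes $e$ from $\delta(T)$ exactly when $e\cap T=\{a\}$. Likewise, $f$ is added if $T$ does not split $Y$, and is removed exactly when $f\sm T=\{b\}$. By Lemma \ref{split}, $d_{\cF'}(T)$ is therefore at least $\kappa+2$, $\kappa+1$ or $\kappa$ according as $T$ splits neither, one or both of $X,Y$. In the last case equality holds precisely for blockers.

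For (iii), let $T,T'$ be blockers, with symmetric difference $M$. Lemma \ref{halves}(ii) gives $X\cap T=X\cap T'$ and $Y\sm T=Y\sm T'$, so $M$ misses $X\cup Y$. Since $\delta(M)\subseteq\delta(T)\cup\delta(T')$, it follows from \eqref{cut} that $\delta(M)\subseteq S(X\cap T)\subseteq\delta(X)$. If $M$ were non-empty, it would be a tight set containing neither $a$ nor $b$.
\end{proof}

\section{Laminar Families of Edges}\label{laminar}

A family of sets is {\it laminar} if any two of its members are nested or disjoint. We use the following case of a lemma of Nash-Williams.

\begin{lemma}[{\cite[Lemma 2]{NW87}}]\label{nw}
If $\scr A$ and $\scr B$ are laminar families of subsets of a finite set $D$, then some $Z\subseteq D$ satisfies $|Z\cap P|\approx|P|/2$ for all $P\in\scr A\cup\scr B$.
\end{lemma}

Let $\cH$ be $k$-edge-colored. For $g$-detachments $\cF,\cF'$ of $\cH$, we say that $\cF'$ {\it dominates} $\cF$ if
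\[
c(\cF'(j))\le c(\cF(j))\quad\text{and}\quad\ec(\cF'(j))\geq\ec(\cF(j))\qquad\text{for all }j\in[k].
\]
We shall reach fairness by rebalancing two siblings at a time. Bryant \cite{Bry} uses two-vertex rebalancing to obtain almost regular colorings, and the idea of pairing edges to protect connectedness appears in \cite{Hil,BR}. Our pairs come from Menger's theorem.

Let $\cF$ be a level $g$-detachment, let $a,b$ be siblings, and let $\tau$ be the transposition of $a$ and $b$. Let $D$ be the set of edges with $m_e(a)\ne m_e(b)$. For these edges the two numbers differ by one. For $Z\subseteq D$, let $\cF_Z$ be the level detachment obtained by applying $\tau$ to suitable edges of $D$ so that $m_e(a)>m_e(b)$ holds exactly for $e\in Z$.

\begin{lemma}\label{pairs}
There is a family $\scr M$ of disjoint monochromatic pairs of edges in $D$ such that $\cF_Z$ dominates $\cF$ whenever $Z$ contains exactly one edge of each pair.
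\end{lemma}
\begin{proof}
For each color $j$, take a largest family of edge-disjoint $a$--$b$ paths in $\cF(j)$. Shorten them so that $a$ occurs only in the first edge of each path and $b$ only in the last. For each path with at least two edges, put the pair formed by its first and last edges in $\scr M$.

Let $Z$ be as stated. A one-edge path still contains $a$ and $b$ in $\cF_Z$. In a longer path, the inner edges are unchanged, and $\tau$ is applied to both end edges or to neither. So the edges of each path still form a path between $a$ and $b$.

By Menger's theorem, $d_{\cF_Z(j)}(T)\geq\ec(\cF(j))$ whenever $T$ separates $a$ and $b$. For all other $T$, the value of $d(T)$ is unchanged. Finally, $\cF(j)$ and $\cF_Z(j)$ become equal when $a$ and $b$ are identified, and $a,b$ share a component in $\cF_Z(j)$ if they do in $\cF(j)$. Hence $c(\cF_Z(j))\le c(\cF(j))$.
\end{proof}

For $J\subseteq[k]$, let $\deg_J$ and $\mult_J$ count only edges with colors in $J$, and let $D_J$ be the set of such edges in $D$. For a level lift $U\ne\tau U$, let $D_J^U$ consist of the copies of $U$ and of $\tau U$ in $D_J$. If $\scr J$ is a laminar family of subsets of $[k]$, then
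\[
\scr A=\scr M\cup\{D_J:J\in\scr J\},\qquad \scr B=\{D_J^U:J\in\scr J,\ U\ne\tau U\}
\]
are laminar. With $Z$ given by Lemma \ref{nw}, we call $\cF_Z$ a {\it $\scr J$-rebalancing} of $\cF$ at $a,b$. It dominates $\cF$. For each $J\in\scr J$, it replaces each of the pairs
\begin{equation}\label{balanced}
\big(\deg_J(a),\deg_J(b)\big),\qquad\big(\mult_J(U),\mult_J(\tau U)\big)
\end{equation}
by two integers that have the same sum and differ by at most one. All other values of $\deg_J$ and $\mult_J$ stay fixed.

Call $J$ {\it degree-fair} if the values of $\deg_J$ on any two siblings differ by at most one. Call it {\it multiplicity-fair} if the values of $\mult_J$ on any two level lifts of the same multiset differ by at most one. For $J\in\scr J$, a $\scr J$-rebalancing preserves either property, since a pair in \eqref{balanced} that already differs by at most one can only be reordered.

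\begin{theorem}\label{transfer}
Let $\cF_0$ be a $g$-detachment of $\cH$, and let $\scr J$ be a laminar family of subsets of $[k]$. Then $\cF_0$ is dominated by a level $g$-detachment in which every $J\in\scr J$ is degree-fair and multiplicity-fair.
\end{theorem}
\begin{proof}
List $\scr J$ as $J_1,\dots,J_s$ in order of non-decreasing size. Let $\Omega_r$ be the set of level $g$-detachments that dominate $\cF_0$ and in which $J_1,\dots,J_r$ are multiplicity-fair. By Lemma \ref{level}, $\Omega_0\ne\varnothing$. We first show that $\Omega_s\neq\varnothing$.

Suppose that $\Omega_{r-1}\ne\varnothing=\Omega_r$. Put $J=J_r$ and $\scr J'=\{J_1,\dots,J_r\}$. For each $\cF\in\Omega_{r-1}$ there are level lifts $U,W$ of one multiset with
\[
\mult_J(U)\geq\mult_J(W)+2.
\]
Choose the triple $(\cF,U,W)$ to minimize $\Phi:=\sum_{U'}\mult_J(U')^2$, summed over all level lifts, and subject to this to minimize
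\[
\rho(U,W):=|\{x:m_U(x)>m_W(x)\}|.
\]
A $\scr J'$-rebalancing stays in $\Omega_{r-1}$ and does not increase $\Phi$.

There are siblings $a,b$ and an integer $q$ with $m_U(a)=m_W(b)=q+1$ and $m_U(b)=m_W(a)=q$. Let $\tau$ transpose them. If $\rho(U,W)=1$, then $W=\tau U$, and a $\scr J'$-rebalancing at $a,b$ lowers $\Phi$. So $\rho(U,W)\geq2$. The lifts $U,\tau U,\tau W,W$ are then distinct, and $\rho$ is less than $\rho(U,W)$ on each of $(U,\tau U)$, $(\tau U,W)$, $(U,\tau W)$ and $(\tau W,W)$. By minimality, $\mult_J$ drops by at most one along each of these pairs. Hence, for some $t$,
\[
\mult_J(U)=t+1,\qquad\mult_J(\tau U)=\mult_J(\tau W)=t,\qquad\mult_J(W)=t-1.
\]

Perform a $\scr J'$-rebalancing at $a,b$ with the extra set $D_J^U\cup D_J^W$ added to $\scr B$. The family remains laminar, because each member of $\scr J'$ is contained in $J$ or disjoint from it. The sets $D_J^U$ and $D_J^W$ have sizes $2t+1$ and $2t-1$, and $Z$ contains exactly $2t$ edges of their union. So
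\[
\big(|Z\cap D_J^U|,\,|Z\cap D_J^W|\big)\in\{(t+1,t-1),\,(t,t)\}.
\]
These two numbers are the new multiplicities of $U$ and $\tau W$. Thus in $\cF_Z$ one of the pairs $(U,\tau W)$, $(\tau U,W)$ has multiplicities $t+1$ and $t-1$. This contradicts the minimality of $\rho(U,W)$.

Therefore $\Omega_s\ne\varnothing$. Choose a member that minimizes $\sum_{J\in\scr J}\sum_x\deg_J(x)^2$. If $\deg_J(a)\geq\deg_J(b)+2$ for some $J\in\scr J$ and siblings $a,b$, then a $\scr J$-rebalancing at $a,b$ stays in $\Omega_s$ and lowers the sum. So every $J\in\scr J$ is also degree-fair.
\end{proof}

\section{Edge-Connected Baranyai's Theorem}\label{baranyai}

Let $\mu K_n^h$ be the $n$-vertex hypergraph with $\mu$ copies of each $h$-set. Edge-connectivity never exceeds minimum degree, so part (iii) below is best possible.

\begin{theorem}\label{bar}
Let $2\le h\le n$, and let $a_1,\dots,a_k\in\mathbb N$ have sum $\mu\binom nh$. Then $\mu K_n^h$ decomposes into spanning sub-hypergraphs $\cF(1),\dots,\cF(k)$ such that for each $j\in[k]$:
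\begin{enumerate}[label=\textup{(\roman*)}]
\item $\cF(j)$ has $a_j$ edges, each degree is $\approx ha_j/n$, and each $h$-set has multiplicity $\approx a_j/\binom nh$;
\item $c(\cF(j))=\max\{1,n-(h-1)a_j\}$;
\item if $a_j\geq(n-1)/(h-1)$, then $\ec(\cF(j))=\lfloor ha_j/n\rfloor$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\cH$ have one vertex $\alpha$ and, in color $j$, exactly $a_j$ edges of size $h$. Apply Theorem \ref{main} with $g(\alpha)=n$. By (F3), $\cF=\mu K_n^h$, and (F2) and (F4) give (i). A one-vertex hypergraph with $t$ edges of size $h$ has $\sigma_g=\max\{1,n-(h-1)t\}$, so (C1) gives (ii).

In (iii), $\cF(j)$ is connected and has minimum degree $\lambda:=\lfloor ha_j/n\rfloor$, so we may assume $\lambda\geq2$. The hypergraph $\cH(j)$ is its own $g$-reduction and satisfies (E1) and (E2). A failure of (E4) would need $n=h=2$, but then $\alpha$ has even degree in every sub-hypergraph. Deleting fewer than $\lambda$ edges leaves $t\geq\lambda(n/h-1)+1\geq2n/h-1$ edges, and
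\[
(h-1)\Big(\frac{2n}{h}-1\Big)-(n-1)=\frac{(h-2)(n-h)}{h}\geq0.
\]
So (E3) holds, and (C2) gives (iii).
\end{proof}

In particular, if $r_j\geq2$, $h\mid r_jn$ and $\sum_jr_j=\mu\binom{n-1}{h-1}$, then $\mu K_n^h$ has a factorization whose $j$th factor is $r_j$-regular and $r_j$-edge-connected. Baranyai \cite{Bar} obtained the degrees, Bahmanian \cite{B14,BI} added connectedness, and Johnson \cite{Joh} treated edge-connected factorizations of the complete graph.

\section{Proof of Theorem \ref{main}}\label{proof}

The remaining ingredient is the uncolored case of (C2).

\begin{theorem}\label{uncolored}
Let $\cG=(V,E)$ be equal to its $g$-reduction, let $g(V)\geq2$, and let $\lambda\geq2$. Then $\cG$ has a $\lambda$-edge-connected $g$-detachment if and only if $\cG$ is $(g,\lambda)$-feasible.
\end{theorem}

Let us first deduce Theorem \ref{main}. For each $j$, choose a $g$-detachment of $\cH(j)$ with the largest edge-connectivity and, subject to this, the fewest components. It has the fewest components among all $g$-detachments, since either it is connected or they all have edge-connectivity zero. Placed on a common vertex set, these $k$ detachments form a $g$-detachment $\cF_0$ of $\cH$. Apply Theorem \ref{transfer} with $\scr J=\{\{1\},\dots,\{k\},[k]\}$ to obtain $\cF$. Integers that differ pairwise by at most one are each $\approx$ their mean, so (F1)--(F4) hold. Since $\cF$ dominates $\cF_0$, the last sentence of Theorem \ref{main} holds. Now (C1) follows from Lemma \ref{comp}, and (C2) from Lemma \ref{level} and Theorem \ref{uncolored}.

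\begin{proof}[Proof of Theorem \ref{uncolored}]
Suppose that $\cF$ is a $\lambda$-edge-connected $g$-detachment. Considering $d_\cF(T)$ for the set $T$ of all subvertices of a subset of $V$ gives (E1), and considering single subvertices gives (E2). If $|S|<\lambda$, then $\cF-S$ is connected, so Lemma \ref{comp} gives (E3).

Let $S$ and $p$ be as in (E4); then $\cF-S$ is $p$-edge-connected. In case (a), put the two subvertices of $v$ on opposite sides of a cut. For each of the two sub-hypergraphs, put all its other subvertices on the side of the subvertex of $v$ that received the majority of its $p$ hinges at $v$. At most $2\cdot(p-1)/2<p$ edges of $\cF-S$ cross this cut, a contradiction. In case (b), the subvertices $u_1,u_2,v_1,v_2$ must all have degree $p$ in $\cF-S$. So $u_1v_1$ and $u_2v_2$ have a common multiplicity $t$, while $u_1v_2$ and $u_2v_1$ have multiplicity $p-t$. There are cuts of sizes $2t$ and $2(p-t)$, and one of these is less than $p$. Thus (E4) holds.

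For sufficiency we use induction on $g(V)$. If $g=1$ everywhere, $\cG$ itself will do. Otherwise fix $v$ with $g(v)\geq2$, and let $g'$ agree with $g$ except that $g'(v)=g(v)-1$. Suppose, for a contradiction, that $\cG$ has no $\lambda$-edge-connected $g$-detachment.

\medskip\noindent
{\bf Claim 1.} {\it $\cG$ has a $\lambda$-edge-connected $g'$-detachment.}

This is trivial if $g'(V)=1$. Otherwise, by induction and Lemma \ref{level}, it suffices to show that the $g'$-reduction $\cG'$ of $\cG$ is $(g',\lambda)$-feasible. In forming $\cG'$, only multiplicities of $v$ change, and the only edges discarded are copies of $\{v,v\}$ when $g'(v)=1$. So (E1) holds, as does (E2) at vertices other than $v$. If $g'(v)=1$, then $|V|\geq2$, and (E2) at $v$ follows from (E1). If $g'(v)\geq2$, it follows from $\min\{m_e(v),g'(v)\}\geq m_e(v)g'(v)/g(v)$.

Let $S$ be a set of fewer than $\lambda$ edges of $\cG'$. By Lemma \ref{comp}, $\cG-S$ has a connected $g$-detachment. Identifying two subvertices of $v$ gives a connected $g'$-detachment. By Lemma \ref{level}, $\cG'-S$ has one too. So (E3) holds.

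Suppose that $S$ violates (E4) for $\cG'$ and $g'$. If (a) occurs at a vertex other than $v$, it also occurs for $\cG$ and $g$: return the discarded edges to the sub-hypergraph containing $v$. In every other case $g'(v)=2$, $\deg_{\cG'}(v)\le2p+2|S|=2\lambda$, and some edge contains $v$ exactly once. Each edge of $\cG$ satisfies $m_e(v)\le\frac32\min\{m_e(v),2\}$, strictly when $m_e(v)=1$. So $\deg_\cG(v)<3\lambda$, contrary to (E2). This proves Claim 1.

\medskip
Call a $g$-detachment {\it proper} if its edges are sets and all its degrees are at least $\lambda$. Its edges then have at least two vertices.

\medskip\noindent
{\bf Claim 2.} {\it There is a proper $g$-detachment with siblings $a,b$ such that every non-empty proper vertex subset $T$ with $d(T)<\lambda$ separates $a$ and $b$.}

Take a detachment given by Claim 1. Give one subvertex $z$ of $v$ capacity two, and give all other vertices capacity one. The subvertices of each $u\in V$ have total capacity $g(u)\geq m_e(u)$. So if an edge contains a vertex more often than its capacity, we can move a hinge to a sibling with spare capacity, without shrinking the support. Hence some $\lambda$-edge-connected $g'$-detachment respects all capacities. Choose one with $\deg(z)$ as large as possible.

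Suppose that $\deg(z)<2\lambda$. By (E2), some sibling $y$ of $z$ has degree greater than $\lambda$. Let $t$ be the number of edges that contain $y$ and contain $z$ twice; then $t<\lambda$. Regard these edges as one-edge paths, and apply Menger's theorem after deleting them. We obtain $\lambda$ edge-disjoint $z$--$y$ paths that use all $t$ edges, and we may assume that $y$ occurs only in the last edge of each. Some edge $e$ containing $y$ is on none of the paths, and so $m_e(z)\le1$. Move its hinge from $y$ to $z$. The paths survive, and cuts not separating $y$ and $z$ are unchanged. The result is $\lambda$-edge-connected and respects the capacities, contrary to the maximality of $\deg(z)$.

Thus $\deg(z)\geq2\lambda$. Split $z$ into $a$ and $b$, giving each of them one hinge of every edge that contains $z$ twice, and dividing the other hinges as evenly as possible. This proves Claim 2.

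\medskip
A proper $g$-detachment is {\it critical} if it has edge-connectivity $\lambda-1$ and exactly two tight sets. These are complementary atoms, which we call its {\it sides}.

\medskip\noindent
{\bf Claim 3.} {\it A critical detachment exists.}

Among the detachments in Claim 2, choose $\cF$ with $\kappa=\ec(\cF)$ as large as possible. Since $\kappa<\lambda$, Section \ref{atoms} applies. A tight set and its complement each contain an atom, and every tight set separates $a$ and $b$. So there are distinct atoms $X\ni a$ and $Y\ni b$. Perform any switch $(a,e,b,f)$ to get $\cF'$. By Lemma \ref{switch}(i), $\cF'$ is again as in Claim 2. By the maximality of $\kappa$ and Lemma \ref{switch}, the switch has a unique blocker $T$, $\ec(\cF')=\kappa$, and $T$ and its complement are the only tight sets of $\cF'$. The half $X\sm T$ contains neither $a$ nor $b$, so $\kappa+1=d_\cF(X\sm T)\geq\lambda$. Hence $\cF'$ is critical, proving Claim 3.

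\medskip
From now on $\kappa=\lambda-1$. In a critical detachment with sides $X,Y$, a {\it crossing pair} is a pair of siblings $(a,b)$ with $a\in X$ and $b\in Y$. By (E1), there is at least one. A switch at a crossing pair yields a proper $g$-detachment, which by assumption is not $\lambda$-edge-connected. So Lemma \ref{switch} gives the following.
\begin{quote}
$(*)$ Every switch at a crossing pair has a unique blocker $T$, and produces a critical detachment whose sides are $T$ and its complement.
\end{quote}

\noindent
{\bf Claim 4.} {\it If a switch $(a,e,b,f)$ at a crossing pair has a blocker $T$ of width at least two, then $X\cap T=\{a\}$ and $Y\sm T=\{b\}$.}

Put $P=X\cap T$ and $Q=Y\sm T$. By \eqref{width}, there is an edge $\ell\in L(Q)$. Let $e_1$ be any edge inside $X$ containing $a$, and let $T_1$ be the blocker of $(a,e_1,b,f)$. By Lemma \ref{halves}(ii), $Y\sm T_1=Q$. By Lemma \ref{split}(ii), $\ell$ belongs to neither $\delta(T)$ nor $\delta(T_1)$. As $\ell$ meets $Q$, it misses $T\cup T_1$. It also meets $X$, so $P\cup(X\cap T_1)\ne X$. Now Lemma \ref{halves}(i) shows that $P\cap T_1$ is a half, and Lemma \ref{halves}(ii), applied to $e$, shows that it equals $P$. Hence $e_1\cap P=\{a\}$.

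It follows that every edge containing $a$ lies in $\delta(P)$. Since $\deg(a)\geq\lambda=d(P)$, every edge of $\delta(P)$ contains $a$. An edge inside $X$ that meets $P\sm\{a\}$ therefore avoids $a$, is not in $\delta(P)$, and so lies within $P\sm\{a\}$. Thus $\delta(P\sm\{a\})\subseteq\delta(X)$. Since $X$ is an atom, $P=\{a\}$. By symmetry $Q=\{b\}$, proving Claim 4.

\medskip
In the situation of Claim 4, let $w\geq2$ be the width. Each of $a,b$ lies in exactly $w$ edges inside its own side. By \eqref{width} and Lemma \ref{split}(ii), $\delta(X)$ consists of
\begin{enumerate}[label=(D\arabic*)]
\item $w-1$ edges that meet $X$ only in $a$ and avoid $b$;
\item $w-1$ edges that meet $Y$ only in $b$ and avoid $a$;
\item $\lambda-(2w-1)$ edges that have at least two vertices in each side.
\end{enumerate}
Call an edge of $\delta(X)$ {\it narrow} if it meets some side in exactly one vertex. We have just seen that a blocker of width at least two forces a narrow edge. A blocker $T$ of width one has $S(X\cap T)=S(Y\cap T)=\delta(X)$ by \eqref{width}, and so it rules out narrow edges. We distinguish two cases.

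\medskip\noindent
{\bf Case I.} {\it No critical detachment has a narrow edge.}

Let $\cF$ be critical with sides $X,Y$, and put $S=\delta(X)$. The vertex set of each component of $\cF-S$ is tight in $\cF$, so the components are $X$ and $Y$. No vertex of $\cF-S$ is isolated. Thus every exchange in $\cF-S$ is a switch at a crossing pair of $\cF$. Its blocker $T$ has width one, so $\delta(T)=S\cup\{e,f\}$ by \eqref{cut}. By $(*)$ and Lemma \ref{switch}(ii), the result is a critical detachment whose sides are joined by the same set $S$.

Repeating this argument, we find that every sequence of exchanges starting from $\cF-S$ leaves exactly two components. By Lemma \ref{comp}, $\sigma_g(\cG-S)=2$. As $|S|=\lambda-1$, this contradicts (E3).

\medskip\noindent
{\bf Case II.} {\it Some critical detachment $\cF$, with sides $X,Y$, has a narrow edge.}

Now (D1)--(D3) hold for every crossing pair. Let $S$ be the set of edges of $\delta(X)$ that are not narrow. Then $p:=\lambda-|S|=2w-1$ is odd, and $w$ is the same for all crossing pairs.

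Suppose first that $(a,b)$ is the only crossing pair, with parent $u$. Then $g(u)=2$, and every other vertex of $\cG$ has all its subvertices in one side. The edges inside $X$ together with those in (D2) lie within $X\cup\{b\}$, and they have $w+(w-1)=p$ hinges at $\{a,b\}$. The edges inside $Y$ together with those in (D1) lie within $Y\cup\{a\}$, and they also have $p$ such hinges. So $\cG-S$ is as in (E4)(a), a contradiction.

Suppose next that $(a,b)$ and $(a',b')$ are distinct crossing pairs. If $a'\ne a$, then an edge of type (D1) for $(a,b)$ must be of type (D2) for $(a',b')$. It is therefore $\{a,b'\}$, and $b'\ne b$. Symmetrically, if $b'\ne b$, then every edge of type (D2) for $(a,b)$ is $\{a',b\}$, and $a'\ne a$. We have shown the following.
\begin{quote}
$(**)$ If a critical detachment has a narrow edge and distinct crossing pairs $(a,b)$, $(a',b')$, then $a\ne a'$, $b\ne b'$, and each narrow edge is $\{a,b'\}$ or $\{a',b\}$.
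\end{quote}
In particular $a$ and $a'$ have different parents, since otherwise $(a',b)$ would be a crossing pair.

Perform any switch $(a,e,b,f)$. The new critical detachment has sides $\{a\}\cup(Y\sm\{b\})$ and $\{b\}\cup(X\sm\{a\})$, and it has crossing pairs $(a,b)$ and $(b',a')$. Each of the $w-1\geq1$ edges other than $e$ that lie inside $X$ and contain $a$ is narrow in it. By $(**)$, each of them is $\{a,a'\}$. Since $e$ was arbitrary and $w\geq2$, all $w$ edges of $\cF$ inside $X$ that contain $a$ are copies of $\{a,a'\}$.

The vertex $a'$ also lies in exactly $w$ edges inside $X$, so $\delta(X\sm\{a,a'\})\subseteq\delta(X)$. Hence $X=\{a,a'\}$, and likewise $Y=\{b,b'\}$. Thus $\cG$ has two vertices, each split in two, and $\cG-S$ consists of $2w+2(w-1)=2p$ edges of size two joining them. This is (E4)(b), and the contradiction completes the proof.
\end{proof}

\section{Edge-Connected Factorizations of Non-uniform and Multipartite Hypergraphs}\label{further}

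When edges have different sizes, (E3) is a real restriction. For instance, a $2$-regular hypergraph made of one spanning edge and a disconnected perfect matching is not $2$-edge-connected. The next result gives the exact condition. The connected case appears in \cite[Section 7]{BI} and \cite[Section 3]{BII}.

\begin{theorem}
Let $2\le h_1<\dots<h_m\le n$, and let $a_{ji}$ be non-negative integers with $\sum_{j\in[k]}a_{ji}=\mu_i\binom n{h_i}$ for $i\in[m]$. Then $\bigcup_{i\in[m]}\mu_iK_n^{h_i}$ decomposes into spanning sub-hypergraphs $\cF(1),\dots,\cF(k)$ such that for each $j\in[k]$:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\cF(j)$ has $a_{ji}$ edges of size $h_i$, and its degrees differ by at most one;
\item if $s_1\geq\dots\geq s_t$ are the sizes of its edges, then for every $\lambda\geq1$, $\cF(j)$ is $\lambda$-edge-connected if and only if
\[
\sum_{r=1}^ts_r\geq\lambda n\qquad\text{and}\qquad\sum_{r=\lambda}^t(s_r-1)\geq n-1.
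\]
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\cH$ have one vertex $\alpha$ and $a_{ji}$ edges of size $h_i$ in color $j$. Apply Theorem \ref{main} with $g(\alpha)=n$. By (F3), $\cF$ is the required union, and (F2) gives (i). A one-vertex hypergraph has $\sigma_g=1$ exactly when the sum of (size $-1$) over its edges is at least $n-1$. For $\lambda=1$, (ii) follows from (C1), as the second inequality implies the first. For $\lambda\geq2$, the first inequality is (E2). The second is (E3), because the worst choice of $S$ is the $\lambda-1$ largest edges. Conditions (E1) and (E4) hold as in Theorem \ref{bar}.
\end{proof}

Our last application splits several vertices at once. Let $\mu K(n_1,\dots,n_h)$ have $h$ parts of sizes $n_1\geq\dots\geq n_h\geq1$, and $\mu$ copies of each set with exactly one vertex in every part.

\begin{theorem}
Let $h\geq2$, and let $a_1,\dots,a_k\in\mathbb N$ have sum $\mu n_1\cdots n_h$. Then $\mu K(n_1,\dots,n_h)$ decomposes into spanning sub-hypergraphs $\cF(1),\dots,\cF(k)$ such that for each $j\in[k]$:
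\begin{enumerate}[label=\textup{(\roman*)}]
\item $\cF(j)$ has $a_j$ edges, and each vertex in part $i$ has degree $\approx a_j/n_i$;
\item if $a_j\geq2n_1$, then $\ec(\cF(j))=\lfloor a_j/n_1\rfloor$, unless $h=n_1=n_2=2$ and $a_j\equiv2\pmod4$, in which case $\ec(\cF(j))=a_j/2-1$.
\end{enumerate}
No spanning sub-hypergraph with $a_j$ edges has larger edge-connectivity than $\cF(j)$.
\end{theorem}
\begin{proof}
Let $\cH$ have vertex set $V=\{v_1,\dots,v_h\}$ and $a_j$ copies of the edge $V$ in color $j$. Apply Theorem \ref{main} with $g(v_i)=n_i$. This gives the decomposition, part (i), and the final assertion.

Let $2\le\lambda\le a_j/n_1$. Then $\cH(j)$ satisfies (E1) and (E2). Deleting fewer than $\lambda$ edges leaves $t\geq\lambda(n_1-1)+1\geq2n_1-1$ edges. In the definition of $\sigma_g$, a set $R\ne V$ contributes $1+\sum_{v_i\in R}(n_i-t)\le1$, and $R=V$ contributes at most
\[
hn_1-(h-1)(2n_1-1)=1-(h-2)(n_1-1)\le1.
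\]
So (E3) holds. Any two edges share at least two vertices, so (E4)(a) cannot occur. For (E4)(b) we need $h=n_1=n_2=2$ and $a_j=2\lambda-|S|$. Since $a_j\geq2\lambda$, it occurs exactly when, in addition to $h=n_1=n_2=2$, we have $a_j=2\lambda$ with $\lambda$ odd. Finally, (E2) fails for $\lambda>a_j/n_1$. Part (ii) now follows from (C2).
\end{proof}

\end{document}
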